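\documentclass[11pt,oneside,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf\large\MakeUppercase{Sharp total variation rates for power laws in preferential attachment graphs}}
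\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the linear preferential attachment graph with $n$ vertices, $m$ edges per vertex and shift $\delta>-m$. We show that the total variation distance between the in-degree of a uniform vertex and its power law limit has order exactly $1/n$, improving the known bound of order $\log(n)/n$. We identify the limit of $n$ times the distance, and we determine the distance up to absolute constants for all $n$, $m$ and $\delta$ simultaneously. The proofs rest on an exact decomposition of the limit distribution into laws of degree processes.
\end{abstract}

\section{Introduction}

In a preferential attachment graph, vertices arrive one at a time and tend to link to vertices whose degree is already large. Barab\'asi and Albert~\cite{BA} proposed this rule as a source of power law degree distributions, and the power law was established rigorously in~\cite{BRST,BO}; see Chapter~8 of~\cite{vdH} for an account. Ross~\cite{Ross}, extending a result of Pek\"oz, R\"ollin and Ross~\cite{PRRgeo}, used Stein's method to show that the in-degree of a uniform vertex is within $C_{m,\delta}\log(n)/n$ of its limit in total variation.

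Our main result, Theorem~\ref{thmmain}, removes the logarithm and supplies a matching lower bound. Theorem~\ref{thmconst} gives the asymptotic constant, and Theorem~\ref{thmunif} gives the correct order when the parameters may vary with $n$. The argument of~\cite{Ross} approximates the degree of vertex $i$ by a negative binomial variable with error $O(1/i)$, and the logarithm is the sum of these errors. We instead write the limit law exactly as a mixture of degree distributions of slightly modified vertices, for which the error at vertex $i$ is $O(1/i^2)$.

We begin with the model, which is that of~\cite{Ross}. Fix an integer $m\geq1$ and $\delta>-m$, and put
\[
\beta=2+\frac{\delta}{m},\qquad \theta=\frac1\beta,\qquad w=\beta-1,\qquad r=m+\delta=mw,\qquad \lambda=r\theta=m(1-\theta).
\]
At step $s=1,\dots,mn$, a vertex $s$ is created and sends one edge to a vertex in $\{1,\dots,s\}$. A vertex with current in-degree $k$ is chosen with probability $(k+w)/(\beta s-1)$. Then, for each $i\leq n$, the vertices $m(i-1)+1,\dots,mi$ are merged into vertex $i$ of the graph $G_n^{m,\delta}$, and all edges and loops are kept. Let $W_{n,i}$ be the in-degree of vertex $i$, and let $W_n$ be the in-degree of a uniformly chosen vertex.

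\begin{definition}
The distribution $\K(m,\delta)$ on $\Z_+=\{0,1,\dots\}$ has point probabilities
\[
p(k)=c_{m,\delta}\frac{\Gamma(k+r)}{\Gamma(k+r+\beta+1)},\qquad c_{m,\delta}=\frac{\beta\,\Gamma(r+\beta)}{\Gamma(r)}.
\]
\end{definition}

This is the mixed negative binomial distribution of~\cite{Ross}, and $p(k)\sim c_{m,\delta}k^{-1-\beta}$. As usual, $\dtv(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$.

\begin{theorem}\label{thmmain}
For all $n,m\geq1$ and $\delta>-m$,
\[
\frac{1}{(m+1)\,n}\leq \dtv\bigl(\law(W_n),\K(m,\delta)\bigr)\leq\frac{5+4\sqrt m}{n}.
\]
\end{theorem}

To first order the error has two parts. One lives on degrees of order one, and the other on the scale $n^\theta$ of the largest degrees. They give the two terms in the next formula.

\begin{theorem}\label{thmconst}
Fix $m$ and $\delta$. For each $i$, the variable $n^{-\theta}W_{n,i}$ has a limiting density $h_i$, determined by~\eqref{mellin} below. The function
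$h(u)=\sum_{i\geq1}h_i(u)-c_{m,\delta}u^{-1-\beta}$ is integrable on $(0,\infty)$, and
\[
\lim_{n\to\infty}n\,\dtv\bigl(\law(W_n),\K(m,\delta)\bigr)=\kappa_{m,\delta}:=
\frac1{2m}\Bigl(2-\theta-\frac{2(1-\theta)}{1+\lambda}\Bigr)+\frac12\int_0^\infty|h(u)|\,du .
\]
In particular, if $v$ is the positive root of $e^v=1+v+2v^2$, then
\[
\kappa_{1,0}=\frac23+\frac{2v-1}{2(1+v+2v^2)}\approx0.776 .
\]
\end{theorem}

We write $x\lesssim y$ if $x\leq Cy$ for an \emph{absolute} constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$.

\begin{theorem}\label{thmunif}
Let
\[
\ell=\log\Bigl(2+\frac{n}{\sqrt m}\Bigr),\qquad V=\lambda\Bigl(\theta+\frac1\ell\Bigr),\qquad \Psi=\theta+\frac1m+\min\{V,\sqrt V\}.
\]
Then, uniformly in $n,m\geq1$ and $\delta>-m$,
\[
\dtv\bigl(\law(W_n),\K(m,\delta)\bigr)\asymp\min\{1,\Psi/n\}.
\]
Moreover, for each $m$, $\kappa_{m,\delta}\to1/(m+1)$ as $\delta\to\infty$.
\end{theorem}

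For $\delta=0$ the distance is therefore of order $\min\{1,\sqrt m/n\}$, and it tends to zero if and only if $m=o(n^2)$. Hence the factor $\sqrt m$ in Theorem~\ref{thmmain} has the right order, and the constant $1/(m+1)$ is the best possible for every $m$.

We next compare with earlier work. To our knowledge, $\log(n)/n$ was the best total variation rate known for these graphs. The same rate was obtained for related models by Ford~\cite{Ford} and by Betken, D\"oring and Ortgiese~\cite{BDO}. Grechnikov~\cite{Gre} proved the pointwise bound $|\PP(W_n=k)-p(k)|\leq C_{m,\delta}/(n(k+m))$, which again produces a logarithm when summed. The shifted centering of Lemma~\ref{lemdec} and its one-step recursion already appear in his proof. The function $h$ corresponds to the finite size scaling function studied in the physics literature~\cite{KR,WS,GGL}; the point here is its integrability at zero and convergence to it in $L^1$. Limits of the degrees of fixed vertices, and their connection with P\'olya urns, are well known~\cite{Mori,PRRdeg,PRRjoint}.

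The method also settles the rate for the general attachment functions of~\cite{BDO}, a setting that includes the model of Dereich and M\"orters~\cite{DM}. Let $d_0\in\Z_+$ and $0<f(k)\leq\max\{k+1-d_0,1\}$. Start from one vertex of in-degree $d_0$. Vertex $n+1$ arrives with in-degree zero and sends at most one edge to each older vertex. Given the past, an older vertex of in-degree $k$ receives an edge with probability $f(k)/n$. Let $W_n^f$ be the in-degree of a uniform vertex at time $n$, and let
\[
p_f(k)=\frac1{1+f(k)}\prod_{j<k}\frac{f(j)}{1+f(j)} .
\]
It is shown in~\cite{BDO} that the distance from $\law(W_n^f)$ to $p_f$ is $O(\log(n)/n)$ if, for some $k_*$, $f(k)>k$ exactly when $k<k_*$. It is also shown to be $O(n^{\gamma-1})$ if $k\leq f(k)\leq k+\gamma$ for some $\gamma<1$. Neither hypothesis is needed for the optimal bound.

\begin{theorem}\label{thmgen}
For all such $d_0$ and $f$, and all $n\geq 1$, we have $\dtv(\law(W_n^f),p_f)\leq1/n$. If $d_0=0$ and $f(k)=k+1$, then the distance equals $1/(n+1)$.
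\end{theorem}

We do not treat nonlinear rules with a random normalization, such as those of~\cite{RTV}.

The article is organized as follows. Section~\ref{secdec} develops the decomposition and the estimates that go with it. Section~\ref{secpa} proves Theorems~\ref{thmmain}, \ref{thmconst} and~\ref{thmgen}. The proof of Theorem~\ref{thmunif} is the longest and is given in Section~\ref{secunif}.

\section{Decomposition of the limit distribution}\label{secdec}

Our argument has three components.
\begin{enumerate}
\item Write $\K(m,\delta)$, up to a nonnegative remainder, as a mixture of the laws of Markov chains that receive their whole initial weight $r$ at one step.
\item Show that such a chain differs from the in-degree of a merged vertex only through second differences of the test function.
\item Show that the later growth of the graph makes these second differences small.
\end{enumerate}

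We identify signed measures on $\Z_+$ with sequences. We write $\|\mu\|=\sum_k|\mu(k)|$, $\ip{\mu}{g}=\sum_k\mu(k)g(k)$ and $\Delta g(k)=g(k+1)-g(k)$, and $\chi_x$ is the unit mass at $x$. With $\mu(-1)=0$, define
\[
\mu Q(k)=(k-1+r)\mu(k-1)-(k+r)\mu(k),\qquad q_s=\frac1{\beta s-1},\qquad T_s=I+q_sQ,
\]
and let $T_{S,M}=T_{S+1}\cdots T_M$, with $T_{S,S}=I$. These matrices are banded, so they act on all sequences. On functions, $T_sg(k)=g(k)+q_s(k+r)\Delta g(k)$. Row $k$ of $T_s$ is a probability vector when $k+r\leq\beta s-1$. Consequently $\chi_xT_{S,M}$ is a probability distribution whenever $x+r\leq\beta S$. By the definition of the graph,
\[
\nu_{n,i}:=\law(W_{n,i})=\nu_{i,i}T_{mi,mn}.
\]

From the formula for $p$ we have $p(0)=1/(1+\lambda)$ and
\begin{equation}\label{tail}
\bar p(k):=\sum_{j\geq k}p(j)=\prod_{j<k}\frac{r+j}{r+j+\beta}\leq\Bigl(\frac{r+\beta}{k+r+\beta}\Bigr)^{\beta},\qquad p(k)=\frac{\beta\,\bar p(k)}{k+r+\beta}.
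\end{equation}
For complex $z$, let $\psi_z(k)=\prod_{j<k}(1+z/(r+j))$; for integer $z$ these functions give M\'ori's martingales~\cite{Mori}. They satisfy $T_s\psi_z=(1+zq_s)\psi_z$, so
\begin{equation}\label{eig}
T_{mi,mn}\psi_z=\Pi_i(z)\psi_z,\qquad \Pi_i(z):=\prod_{s=mi+1}^{mn}(1+zq_s).
\end{equation}
Since $\theta/s\leq q_s\leq\theta/(s-1)$ and $1+\theta/s\geq(1+1/s)^\theta$,
\begin{equation}\label{pibd}
\Pi_i(1)\geq\Bigl(\frac n{2i}\Bigr)^\theta,\qquad \Pi_i(z)\leq\Bigl(\frac{en}{i}\Bigr)^{\theta z}\quad(z\geq0).
\end{equation}
Also $(1-\theta z)p(k)\psi_z(k)=\bar p(k)\psi_z(k)-\bar p(k+1)\psi_z(k+1)$, and summing gives
\begin{equation}\label{pmom}
\ip{p}{\psi_z}=\frac1{1-\theta z}\qquad(\operatorname{Re}z<\beta).
\end{equation}

The first lemma is the decomposition. Its positivity statement needs proof because $p$ charges states at which $T_s$ has negative entries.

\begin{lemma}\label{lemdec}
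Let $\pi_s=(s+1-\theta)p-\chi_0$ and $M\geq S\geq m$. Then $\pi_S\geq0$ and
\begin{equation}\label{dec}
\pi_M=\pi_ST_{S,M}+\sum_{s=S+1}^M\chi_0T_{s-1,M}.
\end{equation}
Suppose that $\mu=\pi_S$, or that $\mu=\pi_S\I_{(x,\infty)}$ for an integer $0\leq x\leq\beta S-r-1$. Then $\mu T_{S,M}$ is nonnegative and has the same total mass as $\mu$.
\end{lemma}

\begin{proof}
We have $\pi_S(0)\geq0$ because $1+\lambda\leq m+1-\theta$. By~\eqref{tail}, $pQ=\beta(p-\chi_0)$, and hence
\[
(\pi_{s-1}+\chi_0)T_s=(s-\theta)p+(p-\chi_0)=\pi_s .
\]
Iterating gives~\eqref{dec}.

If $\mu=\pi_S$, put $x=0$, noting that $\beta S-r-1\geq S-1\geq0$. In either case,~\eqref{dec} gives
\[
\pi_M-\mu T_{S,M}=(\pi_S-\mu)T_{S,M}+\sum_{s=S+1}^M\chi_0T_{s-1,M}.
\]
The right side is supported on $\{0,\dots,x+M-S\}$ and has mass $\|\pi_S\|-\|\mu\|+M-S$. This proves the claim about mass, and it shows that $\mu T_{S,M}(k)=\pi_M(k)\geq0$ for $k>x+M-S$. For $k\leq x+M-S$ we have $k+r\leq\beta M-1$, so the rows of $T_M$ up to row $k$ are nonnegative. Thus $\mu T_{S,M}(k)\geq0$ by induction on $M$.
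\end{proof}

We group the terms of~\eqref{dec} in blocks of $m$. For $2\leq i\leq n$, define the probability distribution
\[
\tilde\nu_{n,i}=\frac1m\sum_{s=m(i-1)+1}^{mi}\chi_0T_{s-1,mn}=\tilde\nu_{i,i}T_{mi,mn}.
\]
Let also
\[
N_n=\sum_{i\leq n}\nu_{n,i}=n\law(W_n),\qquad F_n=N_n-\frac{\pi_{mn}}m,\qquad b=\frac{(1-\theta)p-\chi_0}{m}.
\]
Then for $1\leq L\leq n$,
\begin{equation}\label{key}
N_n-np=b+F_n,\qquad F_n=F_LT_{mL,mn}+\sum_{i=L+1}^n(\nu_{n,i}-\tilde\nu_{n,i}).
\end{equation}

Under $\nu_{i,i}$ the weight $r$ arrives in $m$ equal parts, while under $\tilde\nu_{i,i}$ it arrives all at once at a uniform step. The next lemma compares the two.

\begin{lemma}\label{lemnew}
Let $i\geq2$ and $g:\{0,\dots,m\}\to\mathbb C$. Then
\[
|\ip{\tilde\nu_{i,i}-\nu_{i,i}}{g}|\leq\frac{\lambda^2e^{2\theta/(i-1)}}{24(i-1)^2}\max_{0\leq x\leq m-2}|\Delta^2g(x)|,
\]
where an empty maximum is zero. If $g$ is real and convex, then $\ip{\tilde\nu_{i,i}-\nu_{i,i}}{g}\geq0$. Moreover, $\Var W_{i,i}\leq e^3\lambda$.
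\end{lemma}

\begin{proof}
Let $\eta_j=q_{m(i-1)+j}$, so that $\eta_j\leq\eta:=\theta/(m(i-1))$, and let $J$ be uniform on $\{1,\dots,m\}$. Start two chains at $X_0=\tilde X_0=0$. At step $j$, let them increase by one with probabilities
\[
(X_{j-1}+jw)\eta_j\qquad\text{and}\qquad(\tilde X_{j-1}+r\I[J\leq j])\eta_j ,
\]
respectively. Then $X_m\sim\nu_{i,i}$ and $\tilde X_m\sim\tilde\nu_{i,i}$. Since $r\PP(J\leq j)=jw$, the two means satisfy the same recursion, which gives
\begin{equation}\label{mean}
\E X_j=\E\tilde X_j\leq w\eta(1+\eta)^j\binom{j+1}2 .
\end{equation}

Put $g_m=g$ and $g_{j-1}(x)=g_j(x)+(x+jw)\eta_j\Delta g_j(x)$ for $0\leq x\leq j-1$. Then $g_0(0)=\E g(X_m)$, and
\[
\Delta^2g_{j-1}(x)=\bigl(1-(x+jw)\eta_j\bigr)\Delta^2g_j(x)+(x+2+jw)\eta_j\,\Delta^2g_j(x+1).
\]
The two coefficients are nonnegative and sum to $1+2\eta_j$. Hence $g_j$ is convex if $g$ is, and $\max|\Delta^2g_j|\leq(1+2\eta)^{m-j}\max|\Delta^2g|$. Telescoping $\E g_j(\tilde X_j)$ gives
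\begin{align*}
\E g(\tilde X_m)-\E g(X_m)&=\sum_{j=1}^m\eta_j\,\E\bigl[(r\I[J\leq j]-jw)\Delta g_j(\tilde X_{j-1})\bigr]\\
&=\sum_{j=1}^m\eta_j(m-j)w\,\E\bigl[\Delta g_j(\tilde X_{j-1})-\Delta g_j(0)\bigr].
\end{align*}
The second equality holds because $r\I[J\leq j]-jw$ has mean zero and $\tilde X_{j-1}=0$ on $\{J>j\}$. The last expression is nonnegative for convex $g$. By~\eqref{mean}, its modulus is at most
\[
w^2\eta^2e^{2m\eta}\max|\Delta^2g|\sum_{j=1}^m(m-j)\binom j2 .
\]
The sum equals $\binom{m+1}4\leq m^4/24$, and $w\eta m^2=\lambda/(i-1)$. This proves the bound.

Finally, $\Var X_j\leq(1+\eta)^2\Var X_{j-1}+\E(X_j-X_{j-1})$, so $\Var X_m\leq e^2\E X_m\leq e^3\lambda$.
\end{proof}

For the third component we use an urn representation. Let $\BB(t;y,y')$ be the number of white draws among $t$ draws from a classical P\'olya urn with initial white and black weights $y$ and $y'$.

Suppose that $x+r<\beta S$. At time $S$, take an urn with white weight $x+r$, black weight $\beta S-x-r$ and no red weight. At each step $s>S$, add red weight $w$, draw a color with probability proportional to its weight, and add one to that color. The total weight at the draw is $\beta s-1$, so the white weight at time $M$, minus $r$, has law $\chi_xT_{S,M}$.

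Let $B_M$ count the non-red draws up to time $M$. It increases at step $s$ with probability $(\beta S+B_{s-1})q_s$, so its law does not depend on $x$. Given $(B_s)$, the non-red draws form a classical P\'olya urn. Thus
\begin{equation}\label{urn}
\chi_xT_{S,M}=\law\bigl(x+\BB(B_M;\,x+r,\,\beta S-x-r)\bigr).
\end{equation}

\begin{lemma}\label{lemsm}
Let $M>S\geq2$, $0\leq f\leq1$ and $g=T_{S,M}f$. If $0\leq x\leq\beta S-2r-2$, then
\[
|\Delta^2g(x)|\leq\frac{\sqrt2}{\lambda}\Bigl(\theta+\frac{3}{2\log(M/S)}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\sigma=\beta S$, $y=x+r$ and $y'=\sigma-2-y$, so that $y,y'\geq r$. Fix $t\in\Z_+$ and let
\[
\mu=\law(\BB(t+2;y,y')),\qquad \mu_j=\law\bigl(j+\BB(t;y+j,y'+2-j)\bigr),\quad j=0,1,2.
\]
Then $\mu_j$ is $\mu$ conditioned on the first two draws forming a given sequence with $j$ whites. By exchangeability and Bayes' formula,
\[
\frac{\mu_j(k)}{\mu(k)}=\frac{k^{\underline j}\,(t+2-k)^{\underline{2-j}}}{(t+2)(t+1)}\cdot\frac{(\sigma-2)(\sigma-1)}{y^{\overline j}\,(y')^{\overline{2-j}}},
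\]
where the bars denote falling and rising factorials. So $R=(\mu_0-2\mu_1+\mu_2)/\mu$ is a quadratic polynomial (a multiple of a Hahn polynomial) with leading coefficient
\[
\alpha=\frac{(\sigma-2)(\sigma-1)}{(t+1)(t+2)}\Bigl(\frac1{y'(y'+1)}+\frac2{yy'}+\frac1{y(y+1)}\Bigr)\leq\frac{4\sigma(\sigma+1)}{r^2(t+1)(t+2)} .
\]
Let $Y$ be the final white weight under $\mu_j$. The standard urn martingales show that $\E Y$ is affine in $j$ and that
\[
\E Y(Y+1)=(y+j)(y+j+1)\frac{(\sigma+t)(\sigma+t+1)}{\sigma(\sigma+1)} .
\]
Taking the second difference in $j$ and applying the Cauchy--Schwarz inequality,
\[
\|\mu_0-2\mu_1+\mu_2\|^2\leq\ip{\mu}{R^2}=\ip{\mu_0-2\mu_1+\mu_2}{R}=2\alpha\frac{(\sigma+t)(\sigma+t+1)}{\sigma(\sigma+1)}\leq\frac8{r^2}\Bigl(\frac{\sigma+t}{t+1}\Bigr)^2 .
\]
The measure $\mu_0-2\mu_1+\mu_2$ has mass zero, so~\eqref{urn} yields
\[
|\Delta^2g(x)|\leq\frac{\sqrt2}r\Bigl(1+\beta S\,\E\frac1{B_M+1}\Bigr).
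\]
Now $B_M$ stochastically dominates a sum of independent Bernoulli variables with means $S/s$, $S<s\leq M$. Therefore
\[
\E\frac1{B_M+1}\leq\int_0^1\prod_{s=S+1}^M\Bigl(1-\frac{uS}s\Bigr)du\leq\Bigl(\sum_{s=S+1}^M\frac Ss\Bigr)^{-1}\leq\frac{3}{2S\log(M/S)},
\]
where we used $1/s\geq\frac23\log(s/(s-1))$ for $s\geq3$.
\end{proof}

\begin{corollary}\label{coreps}
The distances $\eps_{n,i}=\dtv(\nu_{n,i},\tilde\nu_{n,i})$ satisfy
\begin{align}
\eps_{n,i}&\leq\frac{\lambda^2}{(i-1)^2},&&2\leq i\leq n,\label{e1}\\
\eps_{n,i}&\lesssim\frac{\lambda}{i^2}\Bigl(\theta+\frac1{\log(n/i)}\Bigr),&&2\leq i<n,\label{e2}\\
\eps_{n,i}&\leq\frac{\lambda n}{i^2(n-i)},&&3\leq i<n.\label{e3}
\end{align}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemnew} to $g=T_{mi,mn}f$ with $0\leq f\leq1$. The trivial bound $|\Delta^2g|\leq2$ gives~\eqref{e1}. Since $m+2r\leq\beta mi$, Lemma~\ref{lemsm} applies for $x\leq m-2$ and gives~\eqref{e2}. For~\eqref{e3}, use also $1/\log(n/i)\leq n/(n-i)$ and, for $i\geq3$,
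\[
\frac{\sqrt2}{24}\cdot\frac52\cdot\frac{i^2e^{2/(i-1)}}{(i-1)^2}\leq\frac{5\sqrt2}{48}\cdot\frac{9e}4<1.\qedhere
\]
\end{proof}

\section{Preferential attachment proofs}\label{secpa}

From here on we write
\[
D_n=n\,\dtv(\law(W_n),\K(m,\delta))=\tfrac12\|b+F_n\|.
\]

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The positive part of $b$ has mass $(1-\theta)^2/(1+\lambda)\leq1/2$. By Lemma~\ref{lemdec} we have $F_LT_{mL,mn}\leq N_LT_{mL,mn}$, and the right side is a nonnegative measure of mass $L$. So~\eqref{key} gives
\begin{equation}\label{upper}
D_n\leq\frac12+L+\sum_{i=L+1}^n\eps_{n,i},\qquad1\leq L\leq n.
\end{equation}
Take $L=\max\{2,\lceil\sqrt\lambda\,\rceil\}$. If $n\leq2L$, then $D_n\leq2L$ trivially. Otherwise, bound the last $L$ terms of the sum by one and the others by~\eqref{e3}. We have
\[
\sum_{i=L+1}^{n-L}\frac n{i^2(n-i)}\leq\sum_{i=L+1}^{n-L}\Bigl(\frac3{2i^2}+\frac1{2(n-i)^2}\Bigr)\leq\frac{3}{2L+1}+\frac1{2L-1}\leq\frac2L .
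\]
In both cases we obtain
\begin{equation}\label{upper2}
D_n\leq\tfrac12+2L+2\lambda/L\leq5+4\sqrt\lambda ,
\end{equation}
and the upper bound follows because $\lambda<m$.

For the lower bound, evaluate~\eqref{key} at $0$ with $L=1$. Since $N_1=\chi_m$, we have $F_1(0)\leq0$. For each $i\geq1$, the function $T_{mi,mn}\I_{\{0\}}$ is a nonnegative multiple of $\I_{\{0\}}$, and so it is convex. Hence $F_1T_{m,mn}(0)\leq0$, and Lemma~\ref{lemnew} gives $\nu_{n,i}(0)\leq\tilde\nu_{n,i}(0)$ for $i\geq2$. Thus $F_n(0)\leq0$, and
\[
D_n\geq np(0)-N_n(0)\geq-b(0)=\frac1m\Bigl(1-\frac{1-\theta}{1+m(1-\theta)}\Bigr)\geq\frac1{m+1}.\qedhere
\]
\end{proof}

\begin{remark}
If $m\leq2$, then $\nu_{n,i}=\tilde\nu_{n,i}$ by the proof of Lemma~\ref{lemnew}. In that case~\eqref{upper} with $L=1$ gives $D_n\leq3/2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmconst}]
In this proof constants may depend on $m$ and $\delta$. For a summable sequence $\mu$, put $\mu^{[n]}(u)=n^\theta\mu(\lfloor n^\theta u\rfloor)$ for $u>0$. Then $\int|\mu^{[n]}|=\|\mu\|$.

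\emph{Step 1: if $x+r<\beta S$, then $(\chi_xT_{S,mn})^{[n]}$ converges in $L^1$ to a probability density.}
In~\eqref{urn}, the process $(\beta S+B_M)/\prod_{s=S+1}^M(1+q_s)$ is a positive martingale, and the product is asymptotic to a constant times $M^\theta$. So $n^{-\theta}B_{mn}$ converges almost surely to a finite limit $\zeta$. A one-step computation gives
\[
\E(\beta S+B_M-1)^{-1}=(\beta S-1)^{-1}\prod_{s=S+1}^M(1-q_s)=O(M^{-\theta}),
\]
so $\zeta>0$ almost surely by Fatou's lemma.

By Stirling's formula, if $t\to\infty$ and $k/t\to u\notin\{0,1\}$, then $t\,\PP(\BB(t;y,y')=k)$ tends to the $\mathrm{Beta}(y,y')$ density at $u$. Hence, conditionally on $(B_s)$, the rescaled mass function in~\eqref{urn} converges almost everywhere to the density of $\zeta$ times a beta variable. It converges in $L^1$ by Scheff\'e's lemma. Taking expectations and using bounded convergence proves the claim.

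In particular, writing $\nu_{n,i}=\nu_{i+1,i}T_{m(i+1),mn}$ shows that $\nu_{n,i}^{[n]}$ converges in $L^1$ to a density $h_i$.

\emph{Step 2: $F_n^{[n]}$ converges in $L^1$.}
Let $L$ be large enough that $mL\leq\beta mL-r-1$. On $(mL,\infty)$ we have $F_L=-\pi_{mL}/m$. So Lemma~\ref{lemdec}, \eqref{key} and~\eqref{e1} give, for all $n\geq L$,
\[
\bigl\|F_n-(F_L\I_{[0,mL]})T_{mL,mn}\bigr\|\leq(L+1)\bar p(mL+1)+2\lambda^2\sum_{j\geq L}j^{-2}.
\]
The right side tends to zero as $L\to\infty$, because $\beta>1$. Step 1 applies to each of the finitely many atoms of $F_L\I_{[0,mL]}$. Therefore $F_n^{[n]}$ is Cauchy in $L^1$.

\emph{Step 3: the limit is $h$.}
Fix $a>0$. By dominated convergence, $(\pi_{mn}/m)^{[n]}\to c_{m,\delta}u^{-1-\beta}$ in $L^1(a,\infty)$. By~\eqref{eig} and~\eqref{pibd}, $\E\psi_{2\beta}(W_{n,i})\leq C(n/i)^2$. As $\psi_{2\beta}(k)$ grows like $k^{2\beta}$, we get $\PP(W_{n,i}\geq an^\theta/2)\leq C_a/i^2$. Hence $N_n^{[n]}\to\sum_ih_i$ in $L^1(a,\infty)$, and the limit in Step 2 is $h$.

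It follows that $\|F_n\|\to\int|h|$, and that $F_n(k)\to0$ for each fixed $k$. Since $b$ is a fixed summable sequence, $\|b+F_n\|\to\|b\|+\int|h|$. Finally, $m\|b\|=2-\theta-2(1-\theta)p(0)$, which gives the formula for $\kappa_{m,\delta}$.

\emph{Step 4: computation of $h_i$ and $\kappa_{1,0}$.}
For $z>0$ we have $\psi_z(k)\sim k^z\Gamma(r)/\Gamma(r+z)$. Writing $\Pi_i(z)$ as a ratio of gamma functions, and using higher moments for uniform integrability, we find
\begin{equation}\label{mellin}
\int_0^\infty u^zh_i(u)\,du=m^{\theta z}\,\frac{\Gamma(r+z)}{\Gamma(r)}\,\frac{\Gamma(mi+1-\theta)}{\Gamma(mi+1-\theta+\theta z)}\,\E\psi_z(W_{i,i}),\qquad z>0.
\end{equation}
Here $W_{i,i}$ takes values in $\{0,\dots,m\}$.

If $m=1$ and $\delta=0$, then $W_{i,i}$ is Bernoulli with mean $1/(2i-1)$, and~\eqref{mellin} equals $\Gamma(1+z)\Gamma(i-\frac12)/\Gamma(i-\frac12+\frac z2)$. For $z>2$ the sum over $i$ telescopes, and the duplication formula gives
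\[
\int_0^\infty u^z\sum_ih_i(u)\,du=2^z\,\Gamma\Bigl(1+\frac z2\Bigr)\frac{z-1}{z-2}=\int_0^\infty zu^{z-1}e^{-u^2/4}\Bigl(1+\frac2{u^2}\Bigr)du .
\]
By uniqueness of Mellin transforms, and since $c_{1,0}=4$,
\[
\int_u^\infty h=H(u^2/4),\qquad H(t):=e^{-t}\Bigl(1+\frac1{2t}\Bigr)-\frac1{2t}.
\]
Now $2t^2H'(t)=1-e^{-t}(1+t+2t^2)$. This changes sign exactly once, at $t=v\approx3.2136$, because $(e^t-1-t)/t^2$ increases from $1/2$ to $\infty$. So $H$ decreases from $1/2$ to $H(v)=-(2v-1)/(2(1+v+2v^2))$ and then increases to $0$. Thus $\int|h|=\frac12+2|H(v)|$. Together with $\|b\|=5/6$, this gives $\kappa_{1,0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgen}]
Define $Q_f$ like $Q$, with $f(k)$ in place of $k+r$, and let $N_n^f=n\law(W_n^f)$. Then
\[
N^f_{n+1}=N^f_n(I+Q_f/n)+\chi_0\qquad\text{and}\qquad p_fQ_f=p_f-\chi_0 .
\]
So $E_n=N_n^f-np_f$ satisfies $E_{n+1}=E_n(I+Q_f/n)$.

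The rows $k<d_0+n$ of $I+Q_f/n$ are probability vectors, and $E_n(k)=-np_f(k)$ for $k\geq d_0+n$. Row $k=d_0+n$ contributes $(f(k)-n)p_f(k)\leq p_f(k)$ to $E_{n+1}(k)$, and $E_{n+1}$ is negative beyond this point. Hence the positive parts satisfy $\|E_{n+1}^+\|\leq\|E_n^+\|+p_f(d_0+n)$, and
\[
n\,\dtv(\law(W_n^f),p_f)=\|E_n^+\|\leq1-p_f(d_0)+\sum_{k>d_0}p_f(k)=1-p_f(d_0)+f(d_0)p_f(d_0)\leq1 .
\]
If $d_0=0$ and $f(k)=k+1$, then the recursion gives $E_n(k)=0$ for $k\leq n-2$. The distance is then $\sum_{k\geq n}p_f(k)=1/(n+1)$.
\end{proof}

\section{Estimates uniform in the parameters}\label{secunif}

In this section we prove Theorem~\ref{thmunif}, that is, $D_n\asymp\min\{n,\Psi\}$. All constants, including those in $O(\cdot)$, are absolute. Note that $V\leq3\lambda$. Since $\|b\|\leq2/m$ and $D_n\geq1/(m+1)$, we also have
\begin{equation}\label{DF}
D_n\asymp\|F_n\|+1/m .
\end{equation}

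\begin{proof}[Proof of Theorem~\ref{thmunif}, upper bound]
Trivially $D_n\leq n$. Put $\rho=n/\sqrt m$. If $\theta\geq1/3$ or $\rho\leq16$, then $\Psi\gtrsim1+\sqrt\lambda$, and~\eqref{upper2} suffices. So assume that $\theta<1/3$ and $\rho>16$. Then $\lambda\asymp m$ and $\ell\asymp\log\rho$.

Let $i_1=n/\sqrt\rho=\sqrt{m\rho}$. For $2\leq i\leq i_1$, \eqref{e2} gives $\eps_{n,i}\lesssim V/i^2$. For $i_1<i<n$ we use $\eps_{n,i}\leq\eps_{n,i}^{2/3}$ with~\eqref{e3}, and for $i=n$ we use $\eps_{n,n}\leq\eps_{n,n}^{1/4}$ with~\eqref{e1}. This gives
\[
\sum_{i>i_1}\eps_{n,i}\lesssim m^{2/3}i_1^{-1/3}+(m/n)^{1/2}\lesssim\sqrt m\,\rho^{-1/6}\lesssim\frac{\sqrt m}{\ell}\lesssim\min\{V,\sqrt V\}.
\]
Hence, for all $L\geq1$,
\begin{equation}\label{tailsum}
\sum_{i>L}\eps_{n,i}\lesssim V/L+\min\{V,\sqrt V\}.
\end{equation}
If $V\geq1$, then taking $L=\lceil\sqrt V\rceil\leq n$ in~\eqref{upper} finishes the proof.

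Suppose now that $V<1$, so that $m\theta\lesssim V<1$. We use~\eqref{key} with $L=3$. By~\eqref{pmom} with $z=1,2$, the law $p$ has mean $m$ and second factorial moment $2m(r+1)/(\beta-2)\lesssim m^2$. Therefore
\[
\sum_kF_3(k)=\frac\theta m,\qquad\sum_kkF_3(k)=\theta-1,\qquad\sum_kk^2|F_3(k)|\lesssim m^2 .
\]
Let $x_0=3m+\lfloor r\rfloor$. Write $F_3=F'-F''$, where $F'=F_3\I_{[0,x_0]}$ and $F''=m^{-1}\pi_{3m}\I_{(x_0,\infty)}$. By the second moment bound,
\[
\|F''\|\lesssim m^2/r^2\lesssim\theta^2,\qquad\sum_kkF''(k)\lesssim m^2/r\lesssim1 .
\]
By Lemma~\ref{lemdec}, $\|F''T_{3m,mn}\|=\|F''\|$.

Let $0\leq f\leq1$ and $g=T_{3m,mn}f$. On $\{0,\dots,x_0\}$ we have $0\leq g\leq1$ and, by Lemma~\ref{lemsm},
\[
g(k)=g(0)+k\Delta g(0)+O(k^2V/m^2).
\]
Since $V\geq r\theta^2\geq\theta^2$, the point $k=\lceil m/\sqrt V\rceil$ is at most $x_0$. Evaluating at this point gives $|\Delta g(0)|\lesssim\sqrt V/m$. Thus
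\[
|\ip{F'}{g}|\lesssim\theta/m+\theta^2+\sqrt V/m+V\lesssim V+\sqrt V/m .
\]
Taking the supremum over $f$ and adding~\eqref{tailsum}, we obtain
\begin{equation}\label{small}
\|F_n\|\lesssim V+\sqrt V/m .
\end{equation}
By~\eqref{DF}, $D_n\lesssim V+1/m\leq\Psi$.

For fixed $m$ and large $\delta$, letting $n\to\infty$ in~\eqref{small} gives $\int|h|\lesssim\sqrt{\lambda\theta}$. This tends to zero as $\delta\to\infty$, and the formula for $\kappa_{m,\delta}$ then gives $\kappa_{m,\delta}\to1/(m+1)$.
\end{proof}

For the lower bound, we show that when $V$ is large the oldest vertices have degrees concentrated on sets to which $p$ gives little mass. When $V$ and $\theta$ are both small there are no such sets, and we test against $\psi_z$ with $z$ imaginary.

\begin{proof}[Proof of Theorem~\ref{thmunif}, lower bound]
Let $Y_i=W_{n,i}+r$, $y_i=\E Y_i$ and $P_i=\Pi_i(1)$. From~\eqref{eig} with $z=1,2$, and $\Pi_i(2)\leq P_i^2$,
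\begin{equation}\label{var}
y_i=P_i(r+\E W_{i,i}),\qquad\frac{\Var Y_i}{y_i^2}\leq\frac{\Var W_{i,i}}{r^2}+\frac{1-1/P_i}{r+\E W_{i,i}} .
\end{equation}
Let $A\geq1$ be a large absolute constant, chosen in Case 1.

\emph{Case 1: $V\geq A$.}
Here $\Psi\asymp\sqrt V$. Put $v_i=\min\{\beta,\log(2n/i)\}/\lambda$, and note that $\lambda v_i\geq\log2$. By~\eqref{pibd}, $1-1/P_i\lesssim\theta\lambda v_i$. So~\eqref{var} and Lemma~\ref{lemnew} (or $W_{1,1}=m$, if $i=1$) give $\Var Y_i\lesssim\theta^2v_iy_i^2$. By Chebyshev's inequality there is a constant $C_1\geq2$ such that
\[
\PP(W_{n,i}\in I_i)\geq3/4,\qquad I_i:=\{k\in\Z_+:|k+r-y_i|\leq C_1\theta\sqrt{v_i}\,y_i\}.
\]

Suppose that $C_1\sqrt{v_i}\leq1/2$. The half-width of $I_i$ is at least $C_1\lambda\sqrt{v_i}\geq1$, so $|I_i|\lesssim\theta\sqrt{v_i}\,y_i$. For $k\in I_i$ we have $k+r+\beta\geq(1-\theta/2)(rP_i+\beta)$. Hence, by~\eqref{tail} and~\eqref{pibd},
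\[
\bar p(k)\leq2\Bigl(\frac{r+\beta}{rP_i+\beta}\Bigr)^\beta\leq2P_i^{-\beta}\exp\Bigl(\frac{\beta(1-1/P_i)}\lambda\Bigr)\lesssim\frac in .
\]
Also $p(k)\leq2\beta\bar p(k)/y_i$, so $np(I_i)\lesssim i\sqrt{v_i}$. Therefore $np(I_i)\leq1/4$ whenever $i^2v_i$ is below a small absolute constant.

We claim that $i^2v_i\lesssim i/\sqrt V$ for $i\leq\min\{n,\sqrt V\}$. If $\beta\leq\max\{2,\ell\}$, then $V\asymp\lambda\theta$, so $v_i\lesssim1/V$ and the claim holds. Otherwise $\lambda\asymp m$ and $V\asymp m/\ell$, so that $n/\sqrt V\lesssim e^\ell\sqrt\ell$. Then
\[
\log(2n/i)\leq\log(2\sqrt V/i)+O(\ell)\lesssim\ell\sqrt V/i,
\]
and the claim holds again.

So if $A$ is large enough, then $np(I_i)\leq1/4$ for all $i\leq L:=\min\{n,\lfloor\sqrt{V/A}\rfloor\}$. With $I=\bigcup_{i\leq L}I_i$, we conclude that
\[
D_n\geq N_n(I)-np(I)\geq L/2\gtrsim\min\{n,\Psi\}.
\]

In the remaining cases $V<A$, so $\Psi\lesssim1$. Since $D_n\geq1/(m+1)$, we may assume that $m$ exceeds any given absolute constant.

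\emph{Case 2: $V<A$ and $\theta\geq1/2$.}
Here $r\leq4A$. As $W_{1,1}=m$, \eqref{var} and~\eqref{pibd} give $y_1\geq m(n/2)^\theta$ and $\Var Y_1\leq y_1^2/m$. Let $I=\{k:k+r\geq y_1/2\}$. Then $N_n(I)\geq1-4/m$, while by~\eqref{tail}
\[
np(I)\leq n\Bigl(\frac{2(r+\beta)}{y_1}\Bigr)^\beta\leq2\Bigl(\frac{8A+4}m\Bigr)^\beta .
\]
So $D_n\geq1/2$ for large $m$.

\emph{Case 3: $V<A$ and $\theta<1/2$.}
Here $\lambda\geq m/2$, $\theta\leq2A/m$ and $\ell\geq m/(2A)$. Thus $\Psi\lesssim V+1/m$, and by~\eqref{DF} it suffices to show that $V\lesssim\|F_n\|+1/m$.

Let $\tau=c\sqrt V$ for a small absolute constant $c\leq1/2$, and let $z=\ii\tau\beta$. The function $\psi_z$ is bounded and $p$ has a finite mean, so we may sum by parts in~\eqref{key}. By~\eqref{eig},
\[
\ip{F_n}{\psi_z}=\Pi_1(z)\ip{F_1}{\psi_z}+\sum_{i=2}^n\Pi_i(z)\ip{\nu_{i,i}-\tilde\nu_{i,i}}{\psi_z},\qquad1\leq|\Pi_i(z)|\leq|\Pi_1(z)| .
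\]
For $j<m$ we have $z/(r+j)=\ii\tau/m+O(m^{-2})$. Together with~\eqref{pmom}, this gives
\[
\ip{F_1}{\psi_z}=e^{\ii\tau}-\frac1{1-\ii\tau}+O(1/m)=\frac{\tau^2}2+O(\tau^3+1/m).
\]
For $x\leq m$ we have $|\psi_z(x)|=1+O(1/m)$, and so
\[
\lambda^2|\Delta^2\psi_z(x)|=\frac{\lambda^2|z(z-1)\psi_z(x)|}{(x+r)(x+r+1)}\leq\tau^2+O(1/m).
\]
Lemma~\ref{lemnew} therefore gives $\sum_{i\geq2}|\ip{\nu_{i,i}-\tilde\nu_{i,i}}{\psi_z}|\leq\tau^2/12+O(1/m)$. If $c$ is small enough, it follows that
\begin{equation}\label{four}
|\ip{F_n}{\psi_z}|\geq\tau^2/4-O(1/m).
\end{equation}

It remains to bound the left side of~\eqref{four} from above. Put $\gamma_j=\beta/(r+j)\leq1/\lambda\leq1$, so that $|\psi_z(k)|\leq\exp(\frac12\tau^2\sum_{j<k}\gamma_j^2)$.

If $\beta\leq\ell$, then $\sum_j\gamma_j^2\leq2/(\lambda\theta)\leq4/V$. So $|\psi_z|\leq e$ and $|\ip{F_n}{\psi_z}|\leq e\|F_n\|$.

If $\beta>\ell$, then $V\leq2\lambda/\ell$, and so $\frac12\tau^2\gamma_j^2\leq\gamma_j/(4\ell)\leq\ell^{-1}\log(1+\gamma_j/2)$. Since $\ell\geq1$ for large $m$, this gives
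\[
|\psi_z|\leq\psi_{\beta/2}^{1/\ell}\leq e^4\bigl(1+e^{-4\ell}\psi_{\beta/2}\bigr).
\]
We have $\psi_{\beta/2}(m)\leq e$, so~\eqref{eig}, \eqref{pibd} and~\eqref{pmom} give
\[
\ip{|F_n|}{\psi_{\beta/2}}\leq\ip{N_n+\pi_{mn}/m}{\psi_{\beta/2}}\lesssim n^{3/2}\leq e^{3\ell}.
\]
The last step uses $n\leq\sqrt m\,e^\ell\leq e^{2\ell}$, which holds for large $m$. Thus $|\ip{F_n}{\psi_z}|\lesssim\|F_n\|+e^{-\ell}\lesssim\|F_n\|+1/m$.

In both situations,~\eqref{four} gives $V\lesssim\|F_n\|+1/m$, as required.
\end{proof}

\end{document}
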